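\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering,text={15.5cm,22cm}]{geometry}
\usepackage[linktocpage]{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Res}{Res}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fs}{\mathfrak{s}}
\let\wh=\widehat

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\title{Triple correlations and trace rigidity in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
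We prove that traces of $3\times 3$ matrices determine the conjugacy classes of two families of elements of a free group. Call a word one-sided if some generator $b$ occurs in it and $b^{-1}$ does not. The other generators may occur in any way. We show that a word with the same $\SL_3(\C)$-traces as a one-sided word $u$ is conjugate to $u$, provided that the homology class of $u$ is primitive or that the number of occurrences of $b$ is a power of an odd prime. Dimension three is optimal for both families. The proof recovers the word from double and triple residues of the logarithm of a determinant. This is a partial answer to the trace equivalence question studied by Lawton, Louder, and McReynolds. We do not settle the question for arbitrary words.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The Trace Rigidity Theorem}
Let $F$ be a free group of finite rank $r\geq 2$. Two elements $u,v\in F$ are \textbf{$\SL_n$-equivalent} if
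\[
\tr\rho(u)=\tr\rho(v)\qquad\text{for every homomorphism }\rho:F\to\SL_n(\C).
\]
Conjugate elements are $\SL_n$-equivalent. For $n=2$ the converse fails badly. Horowitz \cite{Hor} constructed arbitrarily large sets of pairwise non-conjugate $\SL_2$-equivalent elements, and Randol \cite{Ran} used them to show that length spectra of hyperbolic surfaces have unbounded multiplicity. For $n\geq 3$, no non-conjugate equivalent pair is known.

\begin{question}\label{q:main}
Are $\SL_3$-equivalent elements of a free group conjugate?
\end{question}

Lawton, Louder, and McReynolds \cite{LLM} studied this question, together with its analogs for larger $n$, in connection with the conjugacy problem. It is raised again in \cite[Problem 10.9]{Kap}.

Fix a basis $a_1,\ldots,a_{r-1},b$ of $F$ and put $G=\langle a_1,\ldots,a_{r-1}\rangle$. We say that $u\in F$ is \textbf{one-sided of degree $k$}, where $k\geq 1$, if it is conjugate to
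\begin{equation}\label{eq:word}
w_0b\,w_1b\cdots w_{k-1}b,\qquad w_j\in G.
\end{equation}
We call the $w_j$ the \textbf{coefficients} of $u$. They may be trivial. We write $[u]$ for the class of $u$ in $H_1(F)\cong\Z^r$. This class is \textbf{primitive} if its coordinates are coprime.

\begin{thm}[Trace Rigidity]\label{thm:main}
Let $u\in F$ be one-sided of degree $k$. Assume that
\begin{enumerate}
\item $[u]$ is primitive, or
\item $k$ is a power of an odd prime.
\end{enumerate}
Then every $v\in F$ which is $\SL_3$-equivalent to $u$ is conjugate to $u$.
\end{thm}

Nothing is assumed about $v$, and the basis may be chosen to suit $u$. Adding trivial summands gives the same statement for $\SL_n$ with any $n\geq 3$. Theorem \ref{thm:main} does not answer Question \ref{q:main} in full; we describe what is missing in \S\ref{subsub:missing}.

The dimension cannot be lowered. A word in two letters is $\SL_2$-equivalent to its reverse \cite{KLSS}. The word $ab\,a^3b\,b$ satisfies both (1) and (2). It is not conjugate to its reverse, since $(1,a^3,a)$ is not a rotation of $(a,a^3,1)$.

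The coefficients are allowed to lie arbitrarily deep in the derived series of $G$. For instance, if $c\neq c'$ lie in the $d$th derived subgroup, then $a_1b\,cb\,c'b$ and $a_1b\,c'b\,cb$ have the same image in every solvable group of derived length $d$. So the theorem cannot be proved by recovering the image of $u$ in one fixed nilpotent or solvable quotient.

\subsection{Reverse pairs, generic representations, and finite quotients}
Reversal is the simplest source of $\SL_2$-equivalent pairs, and reverse pairs are singled out in \cite{LLM} as a test case for Question \ref{q:main}. We record this case along with two other consequences.

\begin{cor}\label{cor:main}
Let $\mathcal{U}\subset F$ be the set of elements satisfying the hypotheses of Theorem \ref{thm:main}.
\begin{enumerate}
\item An element of $\mathcal{U}$ is $\SL_3$-equivalent to its reverse only if it is conjugate to its reverse.
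\item Almost every $\rho:F\to\SL_3(\R)$ has the following property: if $u\in\mathcal{U}$, $v\in F$, and $\tr\rho(u)=\tr\rho(v)$, then $u$ and $v$ are conjugate.
\item If $u\in\mathcal{U}$ and $v\in F$ are non-conjugate and have length at most $N$, then they remain non-conjugate in a quotient of $F$ of order $O(N^9)$. The implied constant depends only on $r$.
\end{enumerate}
\end{cor}

\begin{proof}
Claim (1) is a special case of the theorem. For (2), each of the countably many non-conjugate pairs excludes a proper real algebraic subset of $\SL_3(\R)^r$.

For (3) we use reduction modulo a prime, as in \cite{LLM}. Let $A_1,\ldots,A_r$ be matrices of indeterminates. Then
\[
\Phi=\Big(\prod_i\det A_i\Big)^{N+1}\big(\tr u(A)-\tr v(A)\big)
\]
is a nonzero integer polynomial, divisible by $\prod_i\det A_i$, with degree $O(N)$ and coefficients of size $e^{O(N)}$. By the prime number theorem, there is a prime $\ell=O(N)$ which exceeds $\deg\Phi$ and does not divide a chosen nonzero coefficient. So $\Phi$ is nonzero at some point over $\mathbb{F}_\ell$. This point is a homomorphism $F\to\GL_3(\mathbb{F}_\ell)$ under which $u$ and $v$ have different traces.
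\end{proof}

In particular, (2) applies to almost every point of any open set of real representations, such as the Borel Anosov representations.

\subsection{The method and its scope}

\subsubsection{Resonances}
Given the matrices $W_j=\rho(w_j)$, the characteristic polynomial of $\rho(u)$ determines the determinant of a $3k\times 3k$ matrix which is linear in $\rho(b)^{-1}$. We expand the logarithm of this determinant about a diagonal matrix. The result is a sum over closed walks, with poles in three spectral parameters. Residues in two of the parameters give the power spectrum of the cyclic sequence $(W_j)$, and residues in all three give its triple correlation. This is where the third dimension is used.

Both cases of the theorem then take two steps. First, the triple correlation supplies a rotation which matches the coefficients of $u$ and $v$ to leading order. Second, the linearized residue identities show that there can be no first order at which the matched sequences differ. The second step is what allows arbitrary coefficients.

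\subsubsection{The remaining cases}\label{subsub:missing}
We prove nothing about words which are not one-sided in any basis. Nor do we treat one-sided words which fail both (1) and (2). The following example shows that walks of length at most three will not suffice for the latter.

Let $u$ be a positive word in two letters $x,y$ whose conjugacy class is unchanged when $x$ and $y$ are exchanged, and let $v$ be its reverse. For example, $u=xy^2x^3yx^2y^3$ is of this kind and is not conjugate to $v$. Substituting $x=b$ and $y=aba^{-1}$ gives two one-sided words. We claim that if $\rho(a)=1+O(\epsilon)$, then
\[
\tr\rho(u)-\tr\rho(v)=O(\epsilon^6).
\]

To see this, let $S$ be the ring generated by the traces of $x$, $y$, $x^2$, $xy$, $y^2$, $x^3$, $x^2y$, $xy^2$, $y^3$, and $x^2y^2$. By \cite{Ter}, $S$ is a polynomial ring, and the invariants of a pair of $3\times3$ matrices form a free $S$-module with generators in degrees $0$ and $6$. Transposition fixes $S$ and negates the nonzero invariant $\omega=\tr(xy-yx)^3$. Hence $\tr u-\tr v=\omega P$ with $P\in S$. Exchanging $x$ and $y$ also negates $\omega$, so it negates $P$. On conjugate pairs, $P$ is therefore a multiple of $\tr x^2y-\tr xy^2=-\frac13\tr(x-y)^3$. This factor and $\omega$ are both $O(\epsilon^3)$.

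\subsection{Additional related work}
It is shown in \cite{LLM} that traces separate conjugacy classes when the dimension is allowed to depend on the words. That paper also reports computer searches which found no non-conjugate $\SL_3$-equivalent pair among short words. Das and Kabiraj \cite{DK} prove non-injectivity of the trace map on linear combinations of loops; their construction does not produce two equivalent words. For the relation between $\SL_2$-equivalence and actions on trees, see \cite{KLSS}.

Recovering a function on an abelian group from its triple correlation is a classical problem. For cyclic groups, see Gr\"unbaum--Moore \cite{GM}, Radcliffe--Scott \cite{RS}, and Jaming--Kolountzakis \cite{JK}. From this literature we take the use of Galois conjugation to keep Fourier coefficients nonzero, and the extension of phases to a character in Lemma \ref{lem:extend}. Triple correlations do not suffice for general cyclic groups \cite{GM}, which accounts for the arithmetic hypotheses in Theorem \ref{thm:main}. Reading Fourier coefficients off a determinant near its resonances is familiar from the inverse spectral theory of periodic operators; cf.\ \cite{Kapp}.

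\subsection{Outline of the paper}
In \S\ref{sec:pencil} we translate $\SL_3$-equivalence into an identity of determinants and compute the residues of their logarithms (Lemma \ref{lem:res}). In \S\ref{sec:primitive} we prove Theorem \ref{thm:main}(1) by expanding about diagonal representations. The main step there is the infinitesimal statement in Proposition \ref{prop:inf}. In \S\ref{sec:prime} we prove Theorem \ref{thm:main}(2). It follows from Theorem \ref{thm:formal}, a rigidity statement for cyclic sequences of matrices over a power series ring.

\section{One-sided words, determinants, and residues}\label{sec:pencil}

Throughout, the index $j$ runs over $\Z/k$, while $i$ and $i'$ run over $\{1,2,3\}$.

\subsection{First consequences of equivalence}

\begin{lem}\label{lem:basic}
Let $u,v\in F$ be $\SL_3$-equivalent.
\begin{enumerate}
\item $[u]=[v]$.
\item For every commutative $\C$-algebra $R$ and every $\rho:F\to\GL_3(R)$, the matrices $\rho(u)$ and $\rho(v)$ have the same characteristic polynomial.
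\item If $u$ is one-sided of degree $k$, then so is $v$.
\end{enumerate}
\end{lem}

\begin{proof}
Restrict the trace identity to the diagonal representations $\chi_1\oplus\chi_2\oplus(\chi_1\chi_2)^{-1}$. By linear independence of characters, $([u],0)$ is one of $([v],0)$, $(0,[v])$, and $(-[v],-[v])$. Each possibility gives (1).

Passing to the dual representation shows that $\tr\rho(u)^{-1}=\tr\rho(v)^{-1}$. This proves (2) for $\SL_3(\C)$. By (1) we may rescale the generators, so (2) holds for $\GL_3(\C)$. It is then an identity in the coordinate ring of $\GL_3^r$, and so it holds over $R$.

For (3), take a cyclically reduced conjugate $y_0b^{e_0}\cdots y_{N-1}b^{e_{N-1}}$ of $v$. Here $y_l\in G$, $e_l=\pm1$, and $y_l\neq1$ whenever $e_{l-1}\neq e_l$. By (1), $\sum e_l=k$. Conjugating a faithful representation generically, we find $\rho:G\to\SL_2(\C)$ under which every nontrivial $y_l$ and every nontrivial coefficient of $u$ has four nonzero entries. Put $\rho(b)=\diag(t,t^{-1})$. The coefficient of $t^N$ in $\tr\rho(v)$ is a product of one entry from each $\rho(y_l)$, and that entry is diagonal when $e_{l-1}=e_l$. So $\tr\rho(v)$ has degree $N$ in $t$. Likewise $\tr\rho(u)$ has degree $k$. Applying the hypothesis to $\rho\oplus1$ gives $N=k$, so every $e_l$ equals $1$.
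\end{proof}

From now on, $u$ is the word \eqref{eq:word} and $v=w'_0b\cdots w'_{k-1}b$ is $\SL_3$-equivalent to it. We must show that $(w'_j)$ is a rotation of $(w_j)$.

\subsection{The determinant of a cyclic sequence}
Let $W=(W_j)$ be a cyclic sequence of $3\times3$ matrices. Define an operator $\cW$ on cyclic sequences of $3$-vectors by $(\cW\xi)_j=W_j\xi_{j+1}$. A $3\times3$ matrix $Z$ acts on such sequences termwise. Set
\[
D_W(Z)=\det(Z-\cW).
\]
This is a polynomial in the entries of $Z$ and the $W_j$. It is unchanged by rotating $W$, and
\begin{equation}\label{eq:conj}
D_{g^{-1}Wg}(Z)=D_W(gZg^{-1}).
\end{equation}
For invertible $Z$, the formula for the determinant of a block cyclic matrix gives
\[
D_W(Z)=\det(Z)^k\det\big(1-W_0Z^{-1}W_1Z^{-1}\cdots W_{k-1}Z^{-1}\big).
\]
Taking $\rho(b)=Z^{-1}$ in Lemma \ref{lem:basic}(2), we obtain the following.

\begin{lem}\label{lem:D}
Let $\rho:G\to\GL_3(R)$ be a homomorphism, and put $W_j=\rho(w_j)$ and $W'_j=\rho(w'_j)$. Then $D_W=D_{W'}$.
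\end{lem}

\subsection{Closed walks and residues}\label{sub:res}
Let $V=V_1\sqcup V_2\sqcup V_3$ be a finite set. Choose complex numbers $\lambda_x$ for $x\in V$ which are distinct within each $V_i$. Let $\cZ$ be the diagonal matrix with entry $z_i-\lambda_x$ at $x\in V_i$, where $z_1,z_2,z_3$ are indeterminates. Let $R$ be a power series ring over $\C$ modulo a monomial ideal, and let $E$ be a $V\times V$ matrix with entries in the maximal ideal of $R$.

A \textbf{closed walk} of length $N$ is a sequence $\gamma=(x_0,\ldots,x_{N-1})$ in $V$, read cyclically. Repetitions are allowed. We put $E_\gamma=E_{x_0x_1}E_{x_1x_2}\cdots E_{x_{N-1}x_0}$. Then
\begin{equation}\label{eq:log}
-\log\frac{\det(\cZ-E)}{\det\cZ}
=\sum_{N\geq1}\frac1N\tr(\cZ^{-1}E)^N
=\sum_{N\geq1}\frac1N\sum_{\gamma}\frac{E_\gamma}{\cZ_{x_0x_0}\cdots\cZ_{x_{N-1}x_{N-1}}}.
\end{equation}
Each monomial of $R$ receives contributions from finitely many walks, so we may take residues coefficient by coefficient.

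For $x\in V_i$ and $y\in V_{i'}$ with $i\neq i'$, define $\Res(x,y)\in R$ by taking the residues of \eqref{eq:log} at $z_i=\lambda_x$ and $z_{i'}=\lambda_y$ and letting the third variable tend to infinity. For $x_i\in V_i$, define $\Res(x_1,x_2,x_3)$ by taking the residues at all three points $z_i=\lambda_{x_i}$.

\begin{lem}\label{lem:res}
These residues depend on $E$ only through $\det(\cZ-E)$, and they have the form
\begin{align*}
\Res(x,y)&=E_{xy}E_{yx}+\sum_\gamma c_\gamma E_\gamma,\\
\Res(x_1,x_2,x_3)&=E_{x_1x_2}E_{x_2x_3}E_{x_3x_1}+E_{x_1x_3}E_{x_3x_2}E_{x_2x_1}+\sum_\gamma c'_\gamma E_\gamma.
\end{align*}
The first sum is over closed walks of length at least $3$ which visit $x$ and $y$. The second is over closed walks of length at least $4$ which visit $x_1$, $x_2$, and $x_3$. The constants $c_\gamma,c'_\gamma\in\C$ do not depend on $E$.
\end{lem}

\begin{proof}
A term of \eqref{eq:log} has a pole at $z_i=\lambda_x$ only if its walk visits $x$. Each of the displayed products occurs once for each of its $N$ starting points, which cancels the factor $1/N$, and the corresponding poles are simple.
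\end{proof}

\section{Primitive homology classes}\label{sec:primitive}

In this section we assume that $[u]$ is primitive. Then $L=H_1(F)/\Z[u]$ is a lattice, so $T=\Hom(L,\C^*)$ is a connected torus. We view $T$ as the group of characters of $F$ which are trivial on $u$.

\subsection{Diagonal representations}\label{sub:diag}
Let $p_j\in L$ be the class of $w_0b\cdots w_{j-1}b$, so that $p_{j+1}-p_j=[w_j]+[b]$ for all $j\in\Z/k$. The exponent sum of $b$ induces a map $L\to\Z/k$ sending $p_j$ to $j$. In particular, the $p_j$ are distinct. Define
\[
f(\chi)=\frac1k\sum_j\chi(p_j),\qquad\chi\in T.
\]
Define $p'_j$ and $f'$ from $v$ in the same way.

For a character $\alpha$ of $G$, let $T_\alpha$ be the set of $\chi\in T$ restricting to $\alpha$. It has $k$ elements, distinguished by the value $\chi(b)$. If $\chi,\psi\in T_\alpha$, then $\chi(b)/\psi(b)$ is a $k$th root of unity and $(\chi/\psi)(p_j)$ is its $j$th power. Hence the vectors
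\[
e_\chi=\big(\chi(p_j)^{-1}\big)_j,\qquad e_\chi^*=\tfrac1k\big(\chi(p_j)\big)_j\qquad(\chi\in T_\alpha)
\]
form dual bases of $\C^k$. The vector $e_\chi$ is an eigenvector of the weighted shift $(\xi_j)\mapsto(\alpha(w_j)\xi_{j+1})$, with eigenvalue $\chi(b)^{-1}$. For arbitrary $\chi,\psi\in T$ we have $e_\chi^*(e_\psi)=f(\chi/\psi)$.

Now choose three characters $\alpha_1,\alpha_2,\alpha_3$ of $G$, and put
\begin{equation}\label{eq:diag}
W_j=\diag\big(\alpha_1(w_j),\alpha_2(w_j),\alpha_3(w_j)\big).
\end{equation}
Let $Z=\diag(z_1,z_2,z_3)-\theta$, where $\theta$ has zero diagonal and its other entries are formal variables $\theta_{ii'}$. Use the basis $\{e_\chi:\chi\in T_{\alpha_i}\}$ in the $i$th coordinate. Then $Z-\cW$ takes the form $\cZ-E$ of \S\ref{sub:res}, with
\begin{equation}\label{eq:E}
V_i=\{i\}\times T_{\alpha_i},\qquad\lambda_{(i,\chi)}=\chi(b)^{-1},\qquad E_{(i,\chi),(i',\psi)}=\theta_{ii'}f(\chi/\psi).
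\end{equation}

\subsection{The abelianized coefficients}

\begin{prop}\label{prop:align}
After rotating $v$, we have $[w'_j]=[w_j]$ for all $j$.
\end{prop}

\begin{proof}
Let $\chi_1,\chi_2,\chi_3\in T$, and let $\alpha_i=\chi_i|_G$. By \eqref{eq:E} and Lemma \ref{lem:res}, the coefficient of $\theta_{12}\theta_{23}\theta_{31}$ in the triple residue at the points $(i,\chi_i)$ is
\[
f(\chi_1/\chi_2)f(\chi_2/\chi_3)f(\chi_3/\chi_1).
\]
Since $[u]=[v]$, the two words give the same matrix $\cZ$. So Lemma \ref{lem:D} yields
\[
f(\chi)f(\psi)f(\chi^{-1}\psi^{-1})=f'(\chi)f'(\psi)f'(\chi^{-1}\psi^{-1})\qquad\text{for all }\chi,\psi\in T.
\]
Equivalently, the sets $P=\{p_j\}$ and $P'=\{p'_j\}$ give the same multiset of pairs $(p-o,\,q-o)$, where $p,q,o$ range over the set in question.

Choose a translation-invariant total order on $L$. The largest first coordinate of such a pair is $\max P-\min P$, and it occurs only when $p=\max P$ and $o=\min P$. The second coordinates accompanying it form the set $P-\min P$. Hence $P'=P+c$ for some $c\in L$.

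Let $e$ be the image of $c$ in $\Z/k$. Then $p'_{j+e}=p_j+c$ for all $j$, so $[w'_{j+e}]-[w_j]$ is a multiple of $[u]$. Its $b$-coordinate is zero, so it vanishes.
\end{proof}

\subsection{Infinitesimal rigidity}
Since $T$ is connected and $f(1)=1$, the zero set of $f$ has smaller dimension than $T$. Restriction $T\to\Hom(G,\C^*)$ is a finite surjection, so it maps this zero set to a proper closed subset. We can therefore fix characters with $\alpha_1\alpha_2\alpha_3=1$ such that
\begin{equation}\label{eq:generic}
f\text{ vanishes nowhere on }T_{\alpha_i/\alpha_{i'}}\quad\text{for all }i\neq i'.
\end{equation}

\begin{prop}\label{prop:inf}
Let $W$ be as in \eqref{eq:diag}, and assume \eqref{eq:generic}. Let $X_j\in\mathfrak{sl}_3(\C)$, and put $W'_j=(1+\delta X_j)W_j$ over the ring $\C[\delta]/(\delta^2)$. If $D_{W'}=D_W$, then $X_j=0$ for all $j$.
\end{prop}

\begin{proof}
We first show that the $X_j$ are diagonal. Replacing $W$ by $W'$ adds
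\[
\delta\,\psi(b)^{-1}\wh X_{ii'}(\chi/\psi),\qquad\text{where}\quad\wh X_{ii'}(\chi)=\frac1k\sum_j(X_j)_{ii'}\,\chi(p_j),
\]
to the entry of $E$ in \eqref{eq:E}. For $i\neq i'$, the coefficient of $\delta\theta_{i'i}$ in $\Res((i,\chi),(i',\psi))$ is then
\[
\psi(b)^{-1}\wh X_{ii'}(\chi/\psi)f(\psi/\chi).
\]
This must vanish, because $D_{W'}$ does not involve $\delta$. By \eqref{eq:generic}, $\wh X_{ii'}$ vanishes on $T_{\alpha_i/\alpha_{i'}}$. The vectors $e_\chi^*$ for $\chi$ in this set form a basis, so $(X_j)_{ii'}=0$ for all $j$.

Setting $\theta=0$ now gives
\[
D_{W'}=\prod_i\Big(z_i^k-\alpha_i(w_0\cdots w_{k-1})\Big(1+\delta\sum_j(X_j)_{ii}\Big)\Big),
\]
whence $\sum_jX_j=0$. So $X_j=U_{j+1}-U_j$ for a cyclic sequence of diagonal matrices $U_j$, and
\[
W'_j=(1-\delta U_j)W_j(1+\delta U_{j+1}).
\]
Let $U$ be the block diagonal operator with blocks $U_j$. Then
\[
D_{W'}(Z)=\det\big((1+\delta U)Z(1-\delta U)-\cW\big).
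\]
This is again of the form $\det(\cZ-E)$, with the same $\cZ$. The entries of $E$ vanish for $i=i'$, and for $i\neq i'$ they are
\[
\theta_{ii'}f(\chi/\psi)\big(1+\delta\phi_{ii'}(\chi/\psi)\big),\qquad
\phi_{ii'}(\chi)=\frac{1}{kf(\chi)}\sum_j\big((U_j)_{ii}-(U_j)_{i'i'}\big)\chi(p_j).
\]
All entries are linear in $\theta$, so only triangles contribute to the coefficient of $\delta\theta_{12}\theta_{23}\theta_{31}$ in a triple residue. The vanishing of this coefficient says that
\[
\phi_{12}(\chi_1/\chi_2)+\phi_{23}(\chi_2/\chi_3)+\phi_{31}(\chi_3/\chi_1)=0\qquad\text{for all }\chi_i\in T_{\alpha_i}.
\]

Average this equation over $\chi_3$. The last two terms become the averages of $\phi_{23}$ over $T_{\alpha_2/\alpha_3}$ and of $\phi_{31}$ over $T_{\alpha_3/\alpha_1}$, which do not depend on $\chi_1$ or $\chi_2$. So $\phi_{12}$ takes a constant value $c$ on $T_{\alpha_1/\alpha_2}$. That is,
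\[
\sum_j\big((U_j)_{11}-(U_j)_{22}-c\big)\chi(p_j)=0\qquad\text{for all }\chi\in T_{\alpha_1/\alpha_2}.
\]
Thus $(U_j)_{11}-(U_j)_{22}$ is independent of $j$. By symmetry, so is $(U_j)_{22}-(U_j)_{33}$. Each $X_j$ is therefore scalar, and being traceless it is zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(1)}
Rotate $v$ as in Proposition \ref{prop:align}, and let $\rho_0=\alpha_1\oplus\alpha_2\oplus\alpha_3$ satisfy \eqref{eq:generic}. Then $\rho_0(w_j)=\rho_0(w'_j)$ for all $j$.

Suppose that $w_l\neq w'_l$ for some $l$. Since $G$ embeds in $\SL_3(\C)$, the equation $\rho(w_l)=\rho(w'_l)$ defines a proper closed subset of the irreducible variety $\Hom(G,\SL_3(\C))$. It therefore fails at points arbitrarily near $\rho_0$. So there are traceless matrices $A_1,\ldots,A_{r-1}$ such that the family
\[
\rho_\epsilon(a_t)=\exp(\epsilon A_t)\rho_0(a_t),\qquad 1\leq t\leq r-1,
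\]
satisfies $\rho_\epsilon(w_l)\neq\rho_\epsilon(w'_l)$ as power series in $\epsilon$.

Let $n\geq1$ be the first order at which $\rho_\epsilon(w_j)$ and $\rho_\epsilon(w'_j)$ differ for some $j$. Write
\[
\rho_\epsilon(w'_j)=\big(1+\epsilon^nX_j+O(\epsilon^{n+1})\big)\rho_\epsilon(w_j).
\]
The $X_j$ are traceless and not all zero. By Lemma \ref{lem:D}, the two sequences have the same determinant $D$. The coefficient of $\epsilon^n$ in the difference of these determinants is the derivative of $W\mapsto D_W$ at $(\rho_0(w_j))$ in the direction $(X_j\rho_0(w_j))$. Its vanishing contradicts Proposition \ref{prop:inf}. Hence $w_j=w'_j$ for all $j$.\qed

\section{Odd prime power degree}\label{sec:prime}

Without primitivity, the abelianized coefficients may form a constant sequence, and then they carry no information about the rotation. We expand about the trivial representation instead. This lets us conjugate all the coefficients by an arbitrary $g\in\SL_3(\C)$ and use unique factorization in the variable $g$.

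Throughout this section, $k>1$ is a power of an odd prime $\ell$. We put $d=k/\ell$ and fix a primitive $k$th root of unity $\zeta$.

\subsection{Symmetric squares and matrix coefficients}
The symmetric square is a homomorphism $\SL_2\to\SL_3$ defined over $\Q$. Let $\fs\subset\mathfrak{sl}_3(\C)$ be the image of its differential. Let $\Gamma\subset\SL_3(\Q[[\epsilon]])$ be the image of the group
\[
\{A\in\SL_2(\Q[[\epsilon]]):A\equiv1\bmod\epsilon\}.
\]
A nontrivial element of the latter group has the form $1+\epsilon^nY+\cdots$ with $Y$ nonzero and traceless. The differential is injective, so the image has the same form, with the same $n$ and with leading coefficient in $\fs$. Thus the map onto $\Gamma$ is an isomorphism. Applying the same observation to $AB^{-1}$ gives the following.

\begin{lem}\label{lem:leading}
If $A,B\in\Gamma$ are congruent modulo $\epsilon^n$ with $n\geq1$, then the coefficient of $\epsilon^n$ in $A-B$ lies in $\fs$.
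\end{lem}

For $Y\in\fs$ and $i\neq i'$, define $Y^{ii'}\in\C[\SL_3]$ by $Y^{ii'}(g)=(g^{-1}Yg)_{ii'}$. Recall that $\C[\SL_3]$ is a unique factorization domain whose units are the nonzero constants.

\begin{lem}\label{lem:prime}
If $Y\in\fs$ is nonzero, then $Y^{ii'}$ is prime. Two primes of this form are associates only if they have the same ordered pair of indices and the two elements of $\fs$ are proportional.
\end{lem}

\begin{proof}
We have $Y^{ii'}=\eta Y\xi$, where $\xi$ is the $i'$th column of $g$ and $\eta$ is the $i$th row of $g^{-1}$. Let $B$ be the Borel subgroup whose right action rescales $\xi$ and $\eta$. The ring of invariants of its unipotent radical is $\C[\xi,\eta]/(\eta\xi)$. Since $B$ is connected, the irreducible factors of a $B$-semi-invariant are $B$-semi-invariant, and so they are bihomogeneous elements of this ring.

The element $\eta Y\xi$ has bidegree $(1,1)$. If it were zero or reducible, then $Y-c$ would have rank at most one for some scalar $c$. This is impossible, because a nonzero element of $\fs$ either has three distinct eigenvalues or is nilpotent of rank two.

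Different ordered pairs of indices give different weights for the right action of the diagonal torus. For a fixed pair, we have just seen that the linear map $Y\mapsto Y^{ii'}$ is injective on $\fs$. The last claim follows.
\end{proof}

\subsection{Extending phases}

\begin{lem}\label{lem:extend}
Let $c$ be a map from $(\Z/k)^\times$ to an abelian group. Suppose that $c(-s)=-c(s)$ for all units $s$, and that $c(s+t)=c(s)+c(t)$ whenever $s$, $t$, and $s+t$ are units. Then $c$ extends to a homomorphism on $\Z/k$.
\end{lem}

\begin{proof}
For a non-unit $h$, put $c(h)=c(s)+c(h-s)$, where $s$ is any unit. If $s'$ is a unit with $s'\not\equiv s\bmod\ell$, then
\[
c(s')=c(s)+c(s'-s),\qquad c(h-s)=c(h-s')+c(s'-s),
\]
so $s$ and $s'$ give the same value. If $s'\equiv s\bmod\ell$, compare both with $-s$, which lies in a different class because $\ell$ is odd. Thus $c(h)$ is well-defined.

Additivity for two units now holds by hypothesis or by definition. For a unit $s$ and a non-unit $h$, we have $c(h)=c(s+h)+c(-s)$, as required. For two non-units,
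\[
c(h+h')=c(1+h+h')-c(1)=c(h)+c(h').\qedhere
\]
\end{proof}

\subsection{Formal rigidity}

\begin{thm}\label{thm:formal}
Let $W$ and $W'$ be cyclic sequences of length $k$ in $\Gamma$, not both invariant under $j\mapsto j+d$. If $D_W=D_{W'}$, then $W'$ is a rotation of $W$.
\end{thm}

\begin{proof}
For a cyclic sequence of matrices, write $\wh W(s)=\frac1k\sum_j\zeta^{-sj}W_j$. The transform of $j\mapsto W_{j+d}-W_j$ is
\begin{equation}\label{eq:diff}
s\longmapsto(\zeta^{sd}-1)\wh W(s),
\end{equation}
and the factor $\zeta^{sd}-1$ is nonzero exactly when $s$ is a unit.

Let $m\geq1$ be the largest integer such that $W_{j+d}\equiv W_j$ and $W'_{j+d}\equiv W'_j$ modulo $\epsilon^m$ for all $j$. By \eqref{eq:diff} and Lemma \ref{lem:leading}, for each unit $s$ we have
\[
\wh W(s)=\epsilon^mY_s+O(\epsilon^{m+1}),\qquad\wh{W'}(s)=\epsilon^mY'_s+O(\epsilon^{m+1}),\qquad Y_s,Y'_s\in\fs.
\]
After exchanging $W$ and $W'$ if necessary, some $Y_s$ is nonzero. The $W_j$ have rational coefficients, so the $Y_s$ are Galois conjugates of one another. Hence every $Y_s$ is nonzero.

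Fix $g\in\SL_3(\C)$. By \eqref{eq:conj}, the sequences $g^{-1}Wg$ and $g^{-1}W'g$ have the same determinant. We evaluate it at $Z=\diag(z_1,z_2,z_3)$, using the basis of vectors $(\zeta^{tj})_j$ in each coordinate. In this basis the operator attached to $g^{-1}Wg$ has $(s,t)$ block $\zeta^tg^{-1}\wh W(s-t)g$. So we are in the setting of \S\ref{sub:res}, with $V_i=\{i\}\times\Z/k$, with $\lambda_{(i,s)}=\zeta^s$, and with
\[
E_{(i,s),(i',t)}=\zeta^t\big(g^{-1}\,\wh{(W-1)}(s-t)\,g\big)_{ii'}.
\]
Define $E'$ from $W'$ in the same way. By Lemma \ref{lem:res}, $E$ and $E'$ have the same residues. This holds for every $g$, so the resulting equations are identities in $\C[\SL_3]$.

Call a step from $(i,s)$ to $(i',t)$ \textbf{long} if $s-t$ is a unit, and \textbf{short} otherwise. The entries of $E$ and $E'$ have order at least $m$ in $\epsilon$ on long steps, and at least $1$ on short steps. A closed walk which meets two classes modulo $\ell$ has at least two long steps, and one which meets three classes has at least three.

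\smallskip
\emph{Step 1: matching the leading terms.} Let $s$ be a unit. Only the walk of length two contributes to the coefficient of $\epsilon^{2m}$ in $\Res((1,s),(2,0))$. Therefore
\[
(Y'_s)^{12}(Y'_{-s})^{21}=Y_s^{12}Y_{-s}^{21}.
\]
By Lemma \ref{lem:prime}, $Y'_s=c(s)Y_s$ for constants with $c(s)c(-s)=1$.

Next let $s$, $t$, and $s+t$ be units. Only the two triangles contribute to the coefficient of $\epsilon^{3m}$ in $\Res((1,s+t),(2,t),(3,0))$. For $E$, this coefficient is $\zeta^{s+2t}(\Pi_++\Pi_-)$, where
\[
\Pi_+=Y_s^{12}Y_t^{23}Y_{-s-t}^{31},\qquad\Pi_-=Y_{s+t}^{13}Y_{-t}^{32}Y_{-s}^{21}.
\]
The products $\Pi_+$ and $\Pi_-$ are linearly independent by Lemma \ref{lem:prime}. Comparing with $E'$ gives $c(s)c(t)c(-s-t)=1$. By Lemma \ref{lem:extend}, there is an $e$ with $c(s)=\zeta^{es}$ for all units $s$. Replacing $W'_j$ by $W'_{j-e}$, we may assume that $Y'_s=Y_s$ for all units $s$.

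Put $\Delta=W'-W$, and suppose for a contradiction that $\Delta\neq0$. Let $n$ be the largest integer such that
\[
\wh\Delta(h)=O(\epsilon^n)\ \text{ for all non-units }h,\qquad\wh\Delta(s)=O(\epsilon^{m+n})\ \text{ for all units }s.
\]
By Step 1, $n\geq1$. Let $X_h$ be the coefficient of $\epsilon^n$ in $\wh\Delta(h)$, and let $X_s$ be the coefficient of $\epsilon^{m+n}$ in $\wh\Delta(s)$. We shall show that all of these vanish, contradicting the maximality of $n$.

Consider a closed walk $\gamma$ with $N_1$ long steps and $N_0$ short steps. By telescoping, $E'_\gamma-E_\gamma$ is a sum of terms in which one marked step carries an entry of $E'-E$, and each other step carries an entry of $E$ or $E'$. Such a term has order at least
\begin{equation}\label{eq:orders}
\begin{cases}
N_1m+N_0+n&\text{if the marked step is long,}\\
N_1m+N_0+n-1&\text{if the marked step is short.}
\end{cases}
\end{equation}

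\smallskip
\emph{Step 2: non-units.} Each $\Delta_j$ is $O(\epsilon^n)$, so Lemma \ref{lem:leading} shows that $X_h\in\fs$. Let $h$ be a non-unit, possibly zero, and consider $\Res((1,1),(2,h),(3,0))$. The walks which contribute have $N_1\geq2$ and $N_0+N_1\geq3$. By \eqref{eq:orders}, a term of order at most $2m+n$ must have $N_1=2$ and $N_0=1$, with the short step marked. Comparing coefficients of $\epsilon^{2m+n}$ therefore gives
\[
Y_{1-h}^{12}\,X_h^{23}\,Y_{-1}^{31}+Y_1^{13}\,X_{-h}^{32}\,Y_{h-1}^{21}=0.
\]
If $X_h$ were nonzero, both terms would be nonzero. They would then be products of three primes with different pairs of indices, contrary to Lemma \ref{lem:prime}. Hence $X_h=0$.

It follows that $\Delta_j=O(\epsilon^{n+1})$ for all $j$, and that the first bound in \eqref{eq:orders} now holds for short marked steps as well.

\smallskip
\emph{Step 3: units.} We first check that $X_s\in\fs$. We have
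\[
W'_{j+d}(W'_j)^{-1}-W_{j+d}W_j^{-1}
=(\Delta_{j+d}-\Delta_j)(W'_j)^{-1}+(W_{j+d}-W_j)\big((W'_j)^{-1}-W_j^{-1}\big).
\]
The first term on the right is $O(\epsilon^{m+n})$ by \eqref{eq:diff}, and the second is $O(\epsilon^{m+n+1})$ by Step 2. The left side is a difference of two elements of $\Gamma$. So Lemma \ref{lem:leading} shows that the coefficient of $\epsilon^{m+n}$ in $\Delta_{j+d}-\Delta_j$ lies in $\fs$. By \eqref{eq:diff}, so does $X_s$.

We return to the two residues of Step 1. With the improved bound, only the shortest walks contribute to the differences of these residues at orders $2m+n$ and $3m+n$, respectively. The double residue gives
\[
X_s^{12}Y_{-s}^{21}+Y_s^{12}X_{-s}^{21}=0.
\]
By Lemma \ref{lem:prime}, $X_s=\phi(s)Y_s$ for constants with $\phi(-s)=-\phi(s)$. The triple residue then gives
\[
\big(\phi(s)+\phi(t)-\phi(s+t)\big)(\Pi_+-\Pi_-)=0
\]
whenever $s$, $t$, and $s+t$ are units. Since $\Pi_+\neq\Pi_-$, Lemma \ref{lem:extend} extends $\phi$ to a homomorphism $\Z/k\to\C$. Every such homomorphism is zero. Hence $X_s=0$ for all units $s$, which is the desired contradiction.
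\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(2)}
We use induction on $k$. For $k=1$ the class $[u]$ is primitive, so case (1) applies. Assume that $k>1$.

Suppose first that $(w_j)$ and $(w'_j)$ are both invariant under $j\mapsto j+d$. Then $u=u_0^\ell$ and $v=v_0^\ell$, where $u_0$ and $v_0$ are one-sided of degree $d$. For $\rho$ near the trivial representation, the eigenvalues of $\rho(u_0)$ are the principal $\ell$th roots of those of $\rho(u)$, and similarly for $v$. By Lemma \ref{lem:basic}(2), $\tr\rho(u_0)=\tr\rho(v_0)$ for all such $\rho$, and hence for all $\rho$. By induction $u_0$ and $v_0$ are conjugate, and so are $u$ and $v$.

Otherwise, we choose an embedding $\rho:G\to\Gamma$. One exists because the matrices
\[
\begin{pmatrix}1&\epsilon\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\\epsilon&1\end{pmatrix}
\]
generate a free group of rank two, as they already do at $\epsilon=2$ \cite{San}. By Lemma \ref{lem:D}, the sequences $(\rho(w_j))$ and $(\rho(w'_j))$ satisfy the hypotheses of Theorem \ref{thm:formal}, so one is a rotation of the other. Since $\rho$ is injective, $(w'_j)$ is a rotation of $(w_j)$. Thus $v$ is conjugate to $u$.\qed

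\end{document}
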